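\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}[theorem]{Reduction}
\newcommand{\vx}[1]{\mathsf{#1}}
\newcommand{\rt}{\vx{root}}
\newcommand{\ret}{\vx{ret}}
\newcommand{\call}{\vx{call}}
\newcommand{\lp}{\vx{loop}}
\newcommand{\enter}[1]{\vx{enter}^{\vx{#1}}}
\newcommand{\leave}[1]{\vx{leave}^{\vx{#1}}}
\newcommand{\flag}{\operatorname{flag}}
\newcommand{\pay}{\operatorname{pay}}
\newcommand{\IP}{\mathrm{IP}}

\title{Superlinear Lower Bounds for Symbolic Computation on Games:\\
\Large Parity and Mean-Payoff Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symbolic algorithm sees a graph only through operations on sets of vertices. Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer showed that basic verification problems on $n$-vertex graphs need $\Omega(n)$ such operations. For parity games, the algorithmic core of reactive synthesis and of $\mu$-calculus model checking, no better lower bound was known. Reductions from Set Disjointness cannot give a polynomially better one, because both players have short certificates.

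We prove that parity games with $O(\log n)$ priorities require $\Omega(n^{1+\varepsilon})$ symbolic operations for an absolute constant $\varepsilon>0$. Mean-payoff games with polynomially bounded weights require $\widetilde\Omega(n^{4/3})$. Both bounds are unconditional and hold for randomized algorithms with unlimited memory and unlimited non-symbolic computation. We also show that the two-party communication complexity of B\"uchi games is $\widetilde\Omega(n^{4/3})$. The proofs construct games in which the same vertices carry many independent subproblems, and the solution of the game determines which of them matter.
\end{abstract}

\section{Introduction}
Synthesizing a reactive system, or checking a branching-time property of one, amounts to solving a game on its state graph. Such graphs are too large to list. Tools therefore store sets of states implicitly, for instance as binary decision diagrams, and algorithms are compared by the number of operations they perform on these sets. For the basic objectives on graphs a linear number of operations is necessary and sufficient \cite{GPP08,CDHL18}. We show that games need polynomially more.

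\smallskip\noindent\emph{Symbolic algorithms.}
We use the model of \cite{CDHL18}. Its \emph{one-step operations} return the predecessors or the successors of a set of vertices. Its \emph{basic set operations} combine two sets, or test them for inclusion or equality. As observed there, $2n$ one-step operations produce sets that encode the whole graph. A superlinear lower bound must therefore also count the tests by which an algorithm learns about its sets. We count one-step operations and tests, and nothing else.

\smallskip\noindent\emph{Objectives.}
Eve and Adam move a token along the edges of a graph, and the owner of the current vertex chooses the next one. Under a \emph{liveness} (B\"uchi) objective, Eve wins if target vertices are visited infinitely often. Under a \emph{parity} objective the vertices have integer priorities, and she wins if the largest priority seen infinitely often is even. Under a \emph{mean-payoff} objective the vertices have integer weights, and she wins if the lower limit of the average weight is nonnegative. The task is to decide who wins from a given start vertex.

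\smallskip\noindent\emph{Previous results.}
The $\Omega(n)$ bounds of \cite{CDHL18} for graphs apply to all these games. Symbolic algorithms for parity games are developed in \cite{CDHL17,CDHS18,JMT20}, and \cite{CDHS18} asks for lower bounds for them. If memory and non-symbolic computation are free, $O(n^2)$ operations suffice, since the algorithm can read every edge.

Known superlinear bounds concern other settings. Parys \cite{Par13} proved that two nested fixed points of an arbitrary monotone function on $n$ bits require $\Omega(n^2/\log n)$ evaluations. This does not transfer to game graphs, which are determined by $n$ one-step operations. The bounds of \cite{CDF19,KV19} apply to algorithms based on separating automata. Polynomial-time explicit algorithms for parity and mean-payoff games have recently been announced (see \cite{Com26}). Our bounds do not depend on the time complexity of these problems.

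\smallskip\noindent\emph{Our contributions.}
Table~\ref{tab} summarizes the symbolic bounds.
\begin{enumerate}
\item Parity games with $O(\log n)$ priorities require $\Omega(n^{1+\varepsilon})$ symbolic operations, for a small absolute constant $\varepsilon>0$ (Theorem~\ref{thm:parity}). By \cite{EJ91}, the same bound follows for model checking $\mu$-calculus formulas of size $O(\log n)$. With only one player, $O(n\log n)$ operations suffice, by running the algorithm of \cite{GPP08} once per priority. So the second player costs a polynomial factor.
\item Mean-payoff games with weights of absolute value $O(n^3)$ require $\widetilde\Omega(n^{4/3})$ symbolic operations (Theorem~\ref{thm:mp}).
\item If the vertices of a B\"uchi game are divided between two parties, deciding the winner requires $\widetilde\Omega(n^{4/3})$ bits of communication (Theorem~\ref{thm:buchi}).
\end{enumerate}

\begin{table}[t]
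\caption{Number of symbolic operations. Parity objectives have $O(\log n)$ priorities.}\label{tab}
\medskip\centering
\begin{tabular}{lccc}
\toprule
 & parity, one player & parity games & mean-payoff games\\
\midrule
upper bound & $O(n\log n)$ & $O(n^2)$ & $O(n^2)$\\
lower bound from \cite{CDHL18} & $\Omega(n)$ & $\Omega(n)$ & $\Omega(n)$\\
new lower bound & & $\Omega(n^{1+\varepsilon})$ & $\widetilde\Omega(n^{4/3})$\\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent\emph{Key technical contribution.}
Following \cite{CDHL18}, we turn symbolic algorithms into communication protocols, and we use linearly ordered edges to make each operation cheap to simulate. Their starting problem, Set Disjointness, cannot serve here. With $O(\log n)$ priorities, a progress measure \cite{Jur00} certifies the winner with $\widetilde O(n)$ bits and can be checked with $\widetilde O(n)$ operations, whereas Set Disjointness is hard even for nondeterministic protocols \cite{KN97}.

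We instead let a group of vertices, called a \emph{slot}, carry the data of many independent subproblems in its edges. A certificate needs only one subproblem per slot, but an algorithm must solve many before it knows which. The difficulty is that a player who enters a slot for one subproblem can leave it using the data of another. We build games in which every such switch can be punished.

The hard functions draw on the separations between query complexity and unambiguous certificates. For B\"uchi games we use the pointers and cheat sheets of \cite{GPW15,ABK16,AKK16}. For parity games we use recursion on a pattern of three certificates that occurs in the four-bit majority function of \cite{Sav02,KRS15}. The new step is to realize functions of this kind by small games with a narrow cut.

\section{Preliminaries}

\noindent\textbf{Symbolic Computation.}
The algorithm knows the vertices, their owners, and the objective. It accesses the edges through
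\[
\vx{Pre}(S)=\{u\mid \exists v\in S:(u,v)\in E\},\qquad
\vx{Post}(S)=\{v\mid \exists u\in S:(u,v)\in E\}.
\]
It learns about a stored set only through \emph{tests}: inclusion, equality, cardinality, and picking the first element in a fixed order. One-step operations and tests have unit cost. Unions, intersections, complements, and the creation of explicitly listed sets are free. Any number of sets may be stored. Algorithms and protocols may use public randomness and err with probability $1/3$.

\smallskip\noindent\textbf{Games.}
A player who cannot move loses; formally, such a vertex has an edge to a sink won by the opponent. A phrase such as ``Eve names $a$ and Adam then moves to \dots'' stands for a vertex of Eve with one successor, owned by Adam, for each $a$. In B\"uchi games each player has a positional strategy that wins from all of that player's winning vertices \cite{EJ91}.

\smallskip\noindent\textbf{Query and Communication Complexity.}
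For a partial function $f$, let $R(f)$ be the least worst-case expected number of queries of a randomized decision tree that computes $f$ on its domain with error at most $1/3$. The function $f\circ g$ applies $g$ to disjoint blocks of inputs and $f$ to the results. Let $\IP_\beta$ be the inner product modulo~$2$ of a $\beta$-bit string of Alice and one of Bob. We use the following lifting theorem.

\begin{theorem}[\cite{CFKMP21}]\label{thm:lift}
There is a constant $c_0$ such that, for every partial Boolean function $f$ on $k$ bits and every $\beta\ge c_0\log k$, every protocol for $f\circ\IP_\beta$ sends $\Omega((R(f)-O(1))\beta)$ bits.
\end{theorem}

This is the main theorem of \cite{CFKMP21}, applied after error reduction to $\IP_\beta$, whose discrepancy is at most $2^{-\beta/2}$. It is stated there for search problems, which include partial functions, and for worst-case query complexity, which is at least $R$.

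\section{Lower Bounds}
Proofs omitted from this section appear in Section~\ref{sec:proofs}.

\subsection{Narrow Cuts and Slots}\label{sec:slots}
Consider games on a fixed vertex set $V_A\uplus V_B$, with fixed owners and a fixed objective. The edges inside $V_A$ depend only on Alice's input, and those inside $V_B$ only on Bob's. The cut is \emph{narrow} if the edges from $V_A$ to $V_B$ are exactly the pairs $(s_i,r_j)$ with $i\le j$, for two fixed sequences of vertices $(s_i)$ and $(r_j)$, and the edges from $V_B$ to $V_A$ have the same form.

\begin{lemma}\label{lem:sim}
On games with a narrow cut, a symbolic algorithm with $T$ operations yields a protocol with $O(T\log n)$ bits.
\end{lemma}
\begin{proof}
Both parties run the algorithm, each storing its own side of every set. Free operations need no communication. For a test they exchange their local results. For $\vx{Post}(S)$, the edges from $V_A$ to $V_B$ contribute the $r_j$ with $j\ge\min\{i\mid s_i\in S\}$, so Alice sends this minimum. For $\vx{Pre}(S)$, Bob sends $\max\{j\mid r_j\in S\}$. The other direction of the cut is symmetric, and the remaining edges are handled locally.
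\end{proof}

Let $(z_c)_{c\in\Lambda}$ be Boolean variables, partitioned into $N$ linearly ordered classes called \emph{slots}. A \emph{frame} is a fixed game graph that has two vertices $\rt_c$ and $\ret_c$ for each variable, where $\rt_c$ belongs to Adam and has no outgoing edges yet. The intention is that Eve can get from $\rt_c$ to $\ret_c$ when $z_c=1$. The next reduction implements this with vertices shared by all variables of a slot.

\begin{reduction}\label{red:slots}\upshape
For $c\in\Lambda$ and $h\in[b]$, Alice holds $x_{c,h}\in\{0,1\}^\beta$ and Bob holds $y_{c,h}\in\{0,1\}^\beta$, where $\beta=\lceil c_0\log(b|\Lambda|)\rceil$. Put $z_c=\bigwedge_h\IP_\beta(x_{c,h},y_{c,h})$. Each side contains its own sinks, a copy of the frame, and the following vertices for every slot $p$ and every $h\in[b]$.
\begin{enumerate}
\item $\vx{Entry}(p,h)$ has an edge from $\rt_c$ for every $c$ in slot $p$, and an edge to $\vx{Sum}(p,h,\beta,1)$.
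\item $\vx{Sum}(p,h,0,\sigma)$ leads to Eve's sink if $\sigma=0$ and to Adam's if $\sigma=1$. At $\vx{Sum}(p,h,i,\sigma)$ with $i\in[\beta]$, Eve names bits $a,a'$. Adam then moves to $\vx{Sum}(p,h,i-1,\sigma\oplus aa')$, to $\vx{Look}(p,h,i,a)$, or to $\vx{Send}(p,h,i,a')$.
\item At $\vx{Look}(p,h,i,a)$, Eve moves to $\ret_c$ for some $c$ in slot $p$ such that this side's string with index $(c,h)$ has $i$-th bit $a$.
\item For every tuple $\omega=(p,h,i,a)$, Eve can move from $\vx{Send}(\omega)$ to $\vx{Recv}(\omega)$ on the other side, and Adam can move from there to $\vx{Look}(\omega)$.
\end{enumerate}
This is the \emph{plain game}. The \emph{narrow game} has two further kinds of edges.
\begin{enumerate}\setcounter{enumi}{4}
\item $\vx{Send}(\omega)$ has an edge to $\vx{Recv}(\omega')$ on the other side for every lexicographically larger $\omega'$.
\item $\vx{Recv}(p,h,i,a)$ has edges to $\vx{Sum}(p,h,\beta,1)$ and to $\vx{Entry}(p,h')$ for every $h'<h$.
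\end{enumerate}
In the narrow game, if $(i,a)$ is the $j$-th of the $2\beta$ such pairs, then $\vx{Send}(p,h,i,a)$ has priority $4\beta-2j+1$ and $\vx{Recv}(p,h,i,a)$ has priority $4\beta-2j+2$. The $\vx{Entry}$ vertices have priority $4\beta+1$. The other vertices of items 1--4 have priority $0$.
\end{reduction}

Both games have $O(Nb\beta)$ vertices besides the two frames. Only the edges leaving $\vx{Send}$ vertices change sides, so the narrow game has a narrow cut. All statements below hold on both sides, and we do not distinguish the two copies of a vertex.

\begin{lemma}\label{lem:slot}
Let $c$ lie in slot $p$, and follow a play from $\rt_c$ until it re-enters the frame.
\begin{enumerate}
\item[(a)] If $z_c=1$, Eve can ensure that she wins without re-entry, or that the play re-enters at $\ret_c$.
\item[(b)] If $z_c=0$, Adam can ensure that he wins without re-entry, or that the play re-enters at $\ret_{c'}$ for some $c'\ne c$ in a slot $p'\ge p$.
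\end{enumerate}
This holds in both games. In the plain game $p'=p$, and a play without re-entry ends in a sink.
\end{lemma}

\begin{lemma}\label{lem:hard}
Suppose that, for all $z$ in the domain of $f$, Eve wins from the start vertex iff $f(z)=1$. Then deciding the winner takes $\Omega((b\,R(f)-O(1))\beta)$ bits of communication.
\end{lemma}

It remains to find small frames that compute functions with $R(f)$ much larger than $N$.

\subsection{Lower Bound for Parity Objectives}\label{sec:parity}

\begin{theorem}\label{thm:parity}
There is a constant $\varepsilon>0$ such that every deterministic or bounded-error symbolic algorithm for parity games with $n$ vertices and $O(\log n)$ priorities needs $\Omega(n^{1+\varepsilon})$ operations.
\end{theorem}

\noindent\emph{The function.}
A \emph{symbol} is a pair of bits, called its flag and its payload. A \emph{cell} consists of four \emph{early} symbols $Y_0,Y_1,X_0,X_1$ and four \emph{late} symbols $Y'_0,Y'_1,X'_0,X'_1$. Its \emph{pointer} is $\kappa=\flag(Y_0)\oplus\flag(Y_1)$. The cell is \emph{alive} if $\flag(X_\kappa)=1$, and \emph{dead} if $\flag(X_0)=\flag(X_1)=0$. Its \emph{value} is
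\[
v=\begin{cases}
\pay(Y'_0)\oplus\pay(Y'_1)&\text{if it is dead,}\\
1+\bigl(\pay(Y_0)\oplus\pay(Y_1)\oplus\pay(X_\kappa)\oplus\pay(X'_{1-\kappa})\bigr)&\text{if it is alive,}
\end{cases}
\]
and is undefined otherwise. Thus $v\in\{0,1,2\}$. The value is certified by the \emph{core} of the cell, which is $\{Y'_0,Y'_1,X_0,X_1\}$ in the first case and $\{Y_0,Y_1,X_\kappa,X'_{1-\kappa}\}$ in the second. A core contains one symbol from each of the four early/late pairs. However, no symbol lies in all three possible cores, so finding the core takes more than four queries on average.

Given integers $\ell,s_1,s_2$, a \emph{word} is a vector in $\{0,1\}^\ell$ with sum $s_1$, and a \emph{profile} is a vector in $\{0,1,2\}^\ell$ with sum $s_2$. Take a decoding map from words to symbols and a map $\chi$ from profiles to $\{0,1\}$. They define a partial function $g$ on $8\ell^2$ bits: read the input as $8\ell$ words, decode these into $\ell$ cells, and apply $\chi$ to the vector of cell values. The domain of $g$ consists of the inputs for which all these steps are defined.

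\begin{lemma}\label{lem:g}
The constants $\ell,s_1,s_2$ and the two maps can be chosen so that $R(f\circ g)\ge 4.1\,\ell^2R(f)$ for every partial Boolean function $f$.
\end{lemma}

Fix such a $g$ and let $f_t$ be its $t$-fold composition. An input in the domain of $f_t$ assigns a Boolean value to each node of the complete $8\ell^2$-ary tree of height $t$.

\smallskip\noindent\emph{The slots.}
The children of a node are the letters of its $8\ell$ words, so we speak of $X$-children and $Y$-children, early or late. Corresponding letters of an early word and its primed version are \emph{twins}. Number the $4\ell^2$ pairs of twins in the order
\[
\text{$Y$-pairs of cells }\ell,\ell-1,\dots,1,\qquad\text{then $X$-pairs of cells }1,2,\dots,\ell.
\]
Order the children by the number of their pair, with the early twin first, and write $\prec$ for this order. The slot of a leaf is the sequence of pair numbers on the path from the top node to the leaf. Slots are ordered lexicographically. There are $N=(4\ell^2)^t$ of them.

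\smallskip\noindent\emph{The frame.}
A \emph{claim} is a vertex at which Eve names words for certain symbols. Adam then picks a child $c$ at which a named word has a $1$, and moves to a vertex $\call_c$ whose only successor is $\rt_c$. All words have the same sum. Hence, if a named word is wrong, Adam can pick a child of value $0$ in it.

\begin{reduction}\label{red:parity}\upshape
Every node $u$ of the tree has vertices $\rt_u$ and $\ret_u$. For the top node, these are the start vertex and a sink won by Eve. Every inner node $u$ has the following \emph{gadget}.
\begin{enumerate}
\item For each cell $i$ there are the following claims.
\begin{itemize}
\item At $\vx A_i$, Eve names $\kappa$ and a word for $X_\kappa$ with flag $1$.
\item At $\vx W_i$, she names $\kappa$ and words for $Y_0,Y_1,X_\kappa,X'_{1-\kappa}$ that describe an alive cell with pointer $\kappa$ and value $2$.
\item At $\vx Z_i$, she names words for $Y'_0,Y'_1$ with different payloads.
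\item At $\vx{Ptr}_{i,\kappa}$, for $\kappa\in\{0,1\}$, she names words for $Y_0,Y_1$ with pointer $\kappa$.
\end{itemize}
\item For $\vx C\in\{\vx A,\vx W\}$, the only successor of $\enter C_i$ is $\vx C_i$, and the only successor of $\leave C_i$ is $\rt_u$. At $\lp_i$, Eve names $\vx C\in\{\vx A,\vx W\}$ and Adam moves to $\vx C_i$ or to $\leave C_i$.
\item At $\rt_u$, Adam either moves to $\ret_u$ or lets Eve name a profile $\hat v$ with $\chi(\hat v)=1$. He may then pick $i$ with $\hat v_i=2$ and move to $\enter W_i$. Alternatively he may pick $i$ with $\hat v_i\ge1$ and let Eve choose between $\enter A_i$ and $\vx Z_i$.
\item For a child $c$ in cell $i$, the vertex $\ret_c$ belongs to Adam and to this gadget. Its successors are:
\begin{center}
\begin{tabular}{lcccc}
\toprule
word of $c$ & $Y'_0$ or $Y'_1$ & $Y_0$ or $Y_1$ & $X'_0$ or $X'_1$ & $X_\kappa$\\
successors & $\rt_u$ & $\rt_u,\ \enter A_i$ & $\lp_i$ & $\lp_i,\ \vx{Ptr}_{i,\kappa}$\\
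\bottomrule
\end{tabular}
\end{center}
\item Each child $c$ takes two consecutive priorities, an odd one for $\call_c$ and the next even one for $\ret_c$. The $\vx{leave}$ vertices have odd priorities and the $\vx{enter}$ vertices even ones. The lowest of these priorities go to the $X$-children of all cells. Above them come \emph{bands} $1,\dots,\ell$ in increasing order, where band $i$ is
\[
\leave W_i<\enter W_i<\leave A_i<(\text{the $Y$-children of cell $i$})<\enter A_i .
\]
Among the $X$-children, and among the $Y$-children of a cell, priorities decrease along $\prec$. All these priorities exceed those of Reduction~\ref{red:slots} and of gadgets of smaller height. Gadgets of equal height use the same priorities. All other vertices of the gadget have priority $0$.
\end{enumerate}
Form the narrow game of Reduction~\ref{red:slots} from this frame, with $b=2^t$.
\end{reduction}

The priorities are arranged so that, for any two children of a node,
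\begin{equation}\label{eq:order}
c\prec c'\quad\Longrightarrow\quad \ret_{c'}\text{ has a smaller priority than }\call_c .
\end{equation}
This punishes Eve for returning through a later child. Returning through the early twin is punished by the edges to $\enter A_i$ and $\vx{Ptr}_{i,\kappa}$, which ask her to show that this twin belongs to the core.

\begin{lemma}\label{lem:parity}
For $z$ in the domain of $f_t$, Eve wins the game of Reduction~\ref{red:parity} iff $f_t(z)=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Gadgets have constant size and $\beta=\Theta(t)$. So the game has $n=\Theta(t\,(8\ell^2)^t)$ vertices and $O(t)=O(\log n)$ priorities. The identity function $f_0$ has $R(f_0)\ge1/3$, so Lemma~\ref{lem:g} gives $R(f_t)\ge(4.1\ell^2)^t/3$. By Lemmas \ref{lem:parity} and~\ref{lem:hard}, deciding the winner takes $\Omega((8.2\ell^2)^t\,t)$ bits. By Lemma~\ref{lem:sim}, it takes $\Omega((8.2\ell^2)^t)$ symbolic operations. This is $\Omega(n^{1+\varepsilon})$ whenever
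\[
0<\varepsilon<\frac{\log(8.2\ell^2)}{\log(8\ell^2)}-1 .
\]
Consecutive values of $n$ differ by a constant factor, and adding isolated sinks covers the values in between.
\end{proof}

\subsection{Lower Bounds for Liveness and Mean-Payoff Objectives}\label{sec:mp}
Without the narrow cut, a B\"uchi objective suffices and the exponent is larger. Weights then let us make the cut narrow.

\begin{theorem}\label{thm:buchi}
Let Alice and Bob each know the edges leaving their own part of an $n$-vertex B\"uchi game. Deciding the winner requires $\Omega(n^{4/3}/\log^{5/3}n)$ bits of communication.
\end{theorem}

\begin{theorem}\label{thm:mp}
Every deterministic or bounded-error symbolic algorithm for mean-payoff games with $n$ vertices and weights of absolute value $O(n^3)$ needs $\Omega(n^{4/3}/\log^{8/3}n)$ operations.
\end{theorem}

\noindent\emph{The function.}
Let $P$ be a power of two, and put $M=2P$, $m=M\log_2M+1$, and $L=8m$. Fix a matrix $H\in\mathbb F_2^{m\times L}$ in which every nonempty sum of rows has more than $m$ ones. By Hoeffding's inequality, a random matrix fails with probability at most $2^me^{-9m/4}<1$. If $D$ is uniform subject to a prescribed value of $HD$, then any $m$ bits of $D$ are uniform and independent. This is the coset coding of \cite{OW84}.

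There are $P$ \emph{phases} $j$ and $M$ \emph{groups} $i$. For each pair $(j,i)$, the input contains bits $F(j,i,\kappa)$ for $\kappa\in[M]$, and a \emph{table} $D_{j,i}\in\{0,1\}^L$. The table is given by variables $B(j,i,r,a)$, which equal $1$ iff its $r$-th bit is $a$. The input is promised to have the following form.
\begin{itemize}
\item There are distinct groups $i_1,\dots,i_P$. The vector $HD_{j,i_j}$ encodes positions $\kappa(j,1),\dots,\kappa(j,M)\in[M]$ and a bit $o_j$.
\item For each $i$, the positions $\kappa(1,i),\dots,\kappa(P,i)$ are distinct.
\item $F(j,i,\kappa)=1$ iff $i\ne i_j$ and $\kappa=\kappa(j,i)$.
\end{itemize}
The output is $\varphi=o_1\oplus\dots\oplus o_P$. In each phase, one group contains no $1$, and its table reveals where the other groups have theirs.

\begin{lemma}\label{lem:phi}
$R(\varphi)=\Omega(P^3)$.
\end{lemma}

\begin{reduction}\label{red:buchi}\upshape
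Variables $F(j,i,\kappa)$ share a slot when they agree in $(i,\kappa)$. Variables $B(j,i,r,a)$ share a slot when they agree in $(j,r,a)$. In the following frame, $\vee$ is a choice of Eve and $\wedge$ is a choice of Adam:
\begin{align*}
\vx{Hub}(j,i)&=\textstyle\bigvee_\kappa\bigl(\rt_{F(j,i,\kappa)}\wedge\bigwedge_{j'<j}\vx{Free}(j',i,\kappa)\bigr),\\
\ret_{F(j,i,\kappa)}&=\textstyle\vx{Pin}(j,i,\kappa)\wedge\bigwedge_{j'<j}\vx{Hub}(j',i),\\
\vx{Name}(j,i)&=\textstyle\bigwedge_{i'\ne i}\bigl(\vx{Hub}(j,i')\vee\bigvee_{j'<j}\vx{Name}(j',i')\bigr),\\
\vx{Bit}(j,r,a)&=\textstyle\bigvee_i\bigl(\vx{Name}(j,i)\wedge\rt_{B(j,i,r,a)}\bigr),\\
\ret_{B(j,i,r,a)}&=\vx{Name}(j,i).
\end{align*}
Read $\vx{Bit}(j,r,a)$ as the literal ``the $r$-th bit of $D_{j,i_j}$ is $a$''. For each $j$, add an acyclic $\wedge/\vee$-circuit with $O(m^2)$ gates over these literals, with edges from each gate to its inputs. It multiplies by $H$, carrying every intermediate bit together with its negation. Its outputs are the gates $\vx{Pin}(j,i,\kappa)$, which express $\kappa(j,i)=\kappa$, their negations $\vx{Free}(j,i,\kappa)$, and both literals of $o_j$. The start vertex is the output of a further circuit with $O(P)$ gates that computes $\bigoplus_jo_j$.

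Form the plain game of Reduction~\ref{red:slots} with $b=P$. The targets are the $\vx{Pin}$ vertices and Eve's sinks.
\end{reduction}

\begin{lemma}\label{lem:buchi}
On the domain of $\varphi$, Eve wins the game of Reduction~\ref{red:buchi} iff $\varphi=1$.
\end{lemma}

\begin{reduction}\label{red:mp}\upshape
Start from the game of Reduction~\ref{red:buchi}. On each side add a \emph{restart} vertex, with an edge from every $\vx{Recv}$ vertex and an edge to the start vertex. Let $n$ be the resulting number of vertices, and put $K=(n+1)^2$. Identify the tuples $\omega$ with $1,2,\dots$ in their order, and add the edges of item~5 of Reduction~\ref{red:slots}. Give targets and restart vertices weight $n$, and all other vertices weight $-1$. Finally, add $K\omega$ to the weight of $\vx{Send}(\omega)$ and subtract $K\omega$ from that of $\vx{Recv}(\omega)$.
\end{reduction}

\begin{lemma}\label{lem:mp}
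On the domain of $\varphi$, Eve wins this mean-payoff game iff $\varphi=1$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:buchi} and \ref{thm:mp}]
The frame has $O(P^3\log^2P)$ vertices. There are $M^2+2PL=O(P^2\log P)$ slots, and $\beta=\Theta(\log P)$. Hence $n=O(P^3\log^2P)$. By Lemmas \ref{lem:hard}, \ref{lem:phi}, \ref{lem:buchi}, and~\ref{lem:mp}, deciding either game takes $\Omega(P^4\log P)$ bits. The mean-payoff game has a narrow cut, so by Lemma~\ref{lem:sim} it needs $\Omega(P^4)$ symbolic operations. For a given $n$, take $P=\Theta(n^{1/3}/\log^{2/3}n)$ and pad with isolated sinks.
\end{proof}

\section{Discussion}
Theorem~\ref{thm:parity} rules out symbolic algorithms for parity games with $n^{1+o(1)}\cdot2^{o(d)}$ operations, where $d$ is the number of priorities. The constant $\varepsilon$ is small, because Lemma~\ref{lem:g} needs a large $\ell$. We do not know the true exponent for parity games or for mean-payoff games.

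The proof uses new priorities at every level of the recursion. It gives no superlinear \emph{symbolic} bound for a fixed number of priorities, and in particular none for B\"uchi games, since the cut in Theorem~\ref{thm:buchi} is not narrow. The results concern algorithms that store sets of vertices, as in \cite{CDHL18,CDHS18}. They do not cover the stronger model of \cite{CDHS21}, in which an algorithm may also modify the set of edges.

\section{Detailed Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:slots}}

\begin{proof}[Proof of Lemma~\ref{lem:slot}]
Call $\vx{Sum}(p,h,i,\sigma)$ \emph{true} if the first $i$ bits of $x_{c,h}$ and $y_{c,h}$ have inner product $\sigma$. The \emph{correct} bits $a,a'$ at this vertex are the $i$-th bits of these two strings, with $a$ taken from the current side.

(a) Eve names the correct bits, moves from $\vx{Send}(\omega)$ to $\vx{Recv}(\omega)$, and moves to $\ret_c$ from every $\vx{Look}$ vertex that is reached. Since $z_c=1$, every $\vx{Sum}$ vertex visited is true, so Adam's sink is not reached. Suppose the play reaches neither a sink nor the frame. The index $h$ decreases at every $\vx{Entry}$ vertex after the first, so these vertices are visited finitely often. Every $\vx{Send}$ vertex is followed by a vertex with the next larger priority, which is even. So Eve wins.

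(b) Adam fixes $h$ with $\IP_\beta(x_{c,h},y_{c,h})=0$ and moves to $\vx{Entry}(p,h)$. As long as Eve names correct bits he proceeds to the next $\vx{Sum}$ vertex, which is again false. If she always does so, the play reaches his sink. If $a$ is wrong, he moves to $\vx{Look}(p,h,i,a)$, which has no edge to $\ret_c$. If only $a'$ is wrong, he moves to $\vx{Send}(\omega)$ with $\omega=(p,h,i,a')$, and Eve moves to some $\vx{Recv}(\omega')$. There are three cases.
\begin{itemize}
\item If $\omega'=\omega$, or $\omega'$ belongs to a later slot, he moves to $\vx{Look}(\omega')$, which has no edge to $\ret_c$.
\item If $\omega'>\omega$ has the same $p$ and $h$, he starts again at $\vx{Sum}(p,h,\beta,1)$. Here the odd priority of $\vx{Send}(\omega)$ exceeds that of $\vx{Recv}(\omega')$.
\item If $\omega'$ has the same $p$ and a larger second component, he starts again at $\vx{Entry}(p,h)$, whose odd priority is the largest outside the frame.
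\end{itemize}
If he starts again infinitely often, he wins.

In the plain game only $\omega'=\omega$ occurs, and the vertices of items 1--4 induce an acyclic graph.
\end{proof}

For Lemmas \ref{lem:hard} and~\ref{lem:g} we need two composition bounds. The first uses the sabotage argument of \cite{BK18}, and the second adapts the simulation of \cite{GLSS19}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] $R(f\circ\mathrm{AND}_b)\ge (b/2)R(f)$.
\item[(b)] Let $g$ be a partial function with values in a finite set $\mathcal O$, and let $\nu_o$ be a distribution on $g^{-1}(o)$ for each $o\in\mathcal O$. Suppose that, for every decision tree of depth at most $Q$, the distributions of its leaf under the $\nu_o$ have pairwise total variation distance at most $\eta$. Then every partial function $f$ with inputs from $\mathcal O$ satisfies $R(f\circ g)\ge R(f)/(1/Q+2|\mathcal O|Q\eta)$.
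\end{enumerate}
\end{lemma}
\begin{proof}
We run an algorithm for the composed function and answer its queries to each block by an independent simulator. The simulator may \emph{read} the input of $f$ that corresponds to its block. Fix the input of $f$, one block, and all randomness outside that block's simulator. The queries to the block then follow a deterministic tree. Let $q$ be their number. If $\Pr[\text{read}]\le\mathbb E[q]/C$ always holds, then summing over the blocks shows that the composed function has complexity at least $C\,R(f)$.

(a) The simulator hides the input bit at a uniformly random position and answers $1$ elsewhere. Suppose the tree queries $k$ distinct positions when all answers are $1$. Then $\Pr[\text{read}]=k/b$ and $\mathbb E[q]\ge k/2$.

(b) Given the answers $\tau$ so far, let $p_o(\cdot\mid\tau)$ be the distribution of the next answer under $\nu_o$. With probability $\min_op_o(\sigma\mid\tau)$, the simulator answers $\sigma$ without reading. With the remaining probability it reads the true $o$ and samples from what is left of $p_o$. It reads $o$ at the $(Q+1)$-st query at the latest, and uses $p_o$ after reading. Its answers are thus distributed exactly as under $\nu_o$.

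Fix a reference value $o^*$. A history $\tau$ is reached without reading with probability at most $\nu_{o^*}(\tau)$. Within the first $Q$ steps, the simulator then reads with probability at most $\sum_o\mathrm{TV}(p_o(\cdot\mid\tau),p_{o^*}(\cdot\mid\tau))$. By the triangle inequality,
\[
\nu_{o^*}(\tau)\,|p_o(\sigma\mid\tau)-p_{o^*}(\sigma\mid\tau)|
\le|\nu_{o^*}(\tau)-\nu_o(\tau)|\,p_o(\sigma\mid\tau)+|\nu_o(\tau\sigma)-\nu_{o^*}(\tau\sigma)|.
\]
Summing over $o$, $\sigma$, and the histories of one length bounds the probability of reading at that step by $2|\mathcal O|\eta$. If the tree makes no query, nothing is read. Otherwise $\mathbb E[q]\ge1$, and
\[
\Pr[\text{read}]\le\Pr[q>Q]+2|\mathcal O|Q\eta\le(1/Q+2|\mathcal O|Q\eta)\,\mathbb E[q].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
A protocol for the winner computes $(f\circ\mathrm{AND}_b)\circ\IP_\beta$, whose outer function has $b|\Lambda|$ variables. Apply Theorem~\ref{thm:lift} and Lemma~\ref{lem:comp}(a).
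\end{proof}

\subsection{Proofs of Section~\ref{sec:parity}}
Both maps in Lemma~\ref{lem:g} come from the same hashing argument. Let $\pi$ be a fixed distribution on strings of a fixed length over a finite alphabet. Let each string in its support have a value in $\{0,1,2\}$. A decision tree queries coordinates of $\ell$ independent samples from $\pi$, whose values form the vector $v$. A sample is \emph{open} if its queried coordinates do not determine its value within the support of $\pi$.

\begin{lemma}\label{lem:hash}
Suppose that every tree of depth at most $\gamma\ell$ leaves at least $\ell/100$ samples open, except with probability $2^{-\Omega(\ell)}$. Fix a finite set $\mathcal O$. For large $\ell$ there are an integer $s$ and a map $\psi$ from the value vectors with sum $s$ to $\mathcal O$ with the following property. The distributions $\nu_o$, obtained from $\pi^\ell$ by conditioning on $\sum_iv_i=s$ and $\psi(v)=o$, are well defined and satisfy the hypothesis of Lemma~\ref{lem:comp}(b) with $Q=\lfloor\gamma\ell\rfloor$ and $\eta=2^{-\Omega(\ell)}$.
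\end{lemma}
\begin{proof}
Let $s$ be the most likely sum and let $\mathcal E$ be the event $\sum_iv_i=s$. Then $\Pr[\mathcal E]\ge1/(2\ell+1)$.

One sample has finitely many partial assignments. So there is a constant $\theta<1$ that bounds the conditional probability of each value of an open sample. Let $\tau$ be a partial assignment of positive probability that leaves at least $\ell/100$ samples open. The samples remain independent given $\tau$, so each value vector has conditional probability at most $\delta=\theta^{\ell/100}$.

Choose $\psi$ uniformly at random. Then $\Pr[\mathcal E,\psi(v)=o\mid\tau]$ is a sum of independent terms, one for each vector with sum $s$. Its mean is $\Pr[\mathcal E\mid\tau]/|\mathcal O|$, and the squared ranges of the terms add up to at most $\delta$. By Hoeffding's inequality, it deviates from its mean by more than $\delta^{1/3}$ with probability at most $2\exp(-2\delta^{-1/3})$. There are only $2^{O(\ell)}$ pairs $(\tau,o)$, so we can fix a $\psi$ for which no such deviation occurs.

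For any tree of depth at most $\gamma\ell$, summing over its leaves $\tau$ now gives
\[
\sum_\tau\Bigl|\Pr[\tau,\mathcal E,\psi(v)=o]-\frac{\Pr[\tau,\mathcal E]}{|\mathcal O|}\Bigr|\le\delta^{1/3}+2^{-\Omega(\ell)} .
\]
The right-hand side is exponentially smaller than $\Pr[\mathcal E]/|\mathcal O|$. Hence each $\nu_o$ is well defined, and the leaf distribution under it is within $2^{-\Omega(\ell)}$ of the leaf distribution given $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
\emph{Words.} Let $\pi$ be a uniform bit that is its own value. The hypothesis of Lemma~\ref{lem:hash} holds with $\gamma=0.99$. Taking $\mathcal O=\{0,1\}^2$ gives $s_1$ and the decoding map.

\emph{Cells.} Let $\pi$ be the following distribution on cells, where one query reveals one symbol. The pair $(\flag(X_0),\flag(X_1))$ is uniform in $\{(0,0),(1,0),(0,1)\}$. All other bits are uniform, subject to the pointer being $\kappa$ whenever $\flag(X_\kappa)=1$. We verify the hypothesis with $\gamma=4.2$.

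We first show that, in a cell that is not open, either the whole core or at least five symbols have been queried. In an alive cell the whole core has been queried, since flipping the payload of any core symbol changes the value. In a dead cell $Y'_0$ and $Y'_1$ have been queried, for the same reason. Moreover, the answers in a dead cell are inconsistent with every alive cell in the support. Otherwise they would determine the value of that alive cell, and so would include its symbol $X_\kappa$ with flag $1$. Now suppose that some $X_\kappa$ of the dead cell is unqueried. If one of $Y_0,Y_1,X_{1-\kappa}$ were unqueried too, we could change unqueried flags to make the cell alive. So these three symbols have been queried, which makes five.

Thus a cell that is not open has received at least four queries, and at least five if the first of them missed its core. The three possible cores are equally likely, and no symbol lies in all of them. So the first query to a cell misses with probability at least $1/3$, given everything seen earlier. By Azuma's inequality, except with probability $2^{-\Omega(\ell)}$, the number of these misses is at least a third of the number of queried cells, minus $\ell/100$.

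Suppose that this holds and that fewer than $\ell/100$ cells are open. Then there are at least $0.32\ell$ misses, and at least $0.31\ell$ of them are in cells that are not open. The number of queries is therefore at least $4\cdot0.99\ell+0.31\ell>4.2\ell$. This proves the hypothesis. Lemma~\ref{lem:hash} with $\mathcal O=\{0,1\}$ gives $s_2$ and $\chi$.

\emph{Composition.} Apply Lemma~\ref{lem:comp}(b) to the map from $\ell$ cells to $\chi(v)$, and then to the decoding map. We get
\[
R(f\circ g)\ge(1-o(1))\cdot4.2\ell\cdot0.99\ell\cdot R(f),
\]
where the $o(1)$ term depends only on $\ell$. Since $4.2\cdot0.99>4.1$, a large constant $\ell$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
A play \emph{escapes from} a node $u$ when it reaches $\ret_e$ for a leaf $e$ outside the subtree of $u$ whose slot is at least the least slot of that subtree. We prove two statements about plays from $\rt_u$, by induction on the height of $u$.
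\begin{enumerate}
\item[(E)] If $u$ has value $1$, Eve can ensure that she wins or that the play reaches $\ret_u$.
\item[(A)] If $u$ has value $0$, Adam can ensure that he wins or that the play escapes from $u$.
\end{enumerate}
In both statements the play visits no gadget outside the subtree of $u$ before the stated event. For leaves this is Lemma~\ref{lem:slot}. For the top node it proves the lemma, because there $\ret_u$ is won by Eve and no escape is possible. Let $u$ be an inner node whose cells have values $v_1,\dots,v_\ell$.

\medskip\noindent\emph{Proof of (E).}
Eve names $\hat v=v$, and at every claim she names the true words and the true pointer. Given the choice between $\enter A_i$ and $\vx Z_i$, she takes the former if cell $i$ is alive and the latter if it is dead. At $\lp_i$ she names $\vx W$ if $v_i=2$, and $\vx A$ otherwise. Every child $c$ that is called has value $1$, and she follows (E) for it. So she either wins inside the call or arrives at $\ret_c$.

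These moves are always available. In a dead cell only $\vx Z_i$ is visited, and only if $v_i=1$. In an alive cell with pointer $\kappa$, only children in the core are called. So the only claims visited there are $\vx A_i$, $\vx{Ptr}_{i,\kappa}$, and, if $v_i=2$, $\vx W_i$.

Every cycle through the gadget contains a call. It remains to consider plays that call children of $u$ infinitely often. The largest priority seen infinitely often then belongs to the gadget of $u$. We show that it is not odd. If $\call_c$ is visited infinitely often, so is $\ret_c$, which has a larger priority. Suppose that $\leave C_i$ is visited infinitely often. Between two visits, the play goes from $\rt_u$ to $\lp_i$. It can do so only through a call from $\vx A_i$ or $\vx W_i$, and its first visit to one of these claims comes through $\enter A_i$ or $\enter W_i$. If $v_i=2$, then $\vx C=\vx W$, and both $\vx{enter}$ vertices exceed $\leave W_i$. Otherwise $\enter W_i$ is never visited, and $\enter A_i$ exceeds $\leave A_i$. Hence Eve wins.

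\medskip\noindent\emph{Proof of (A).}
From the return vertex of any child, Adam can \emph{retreat} to the root vertex of its parent, either directly or through $\lp_i$ and a $\vx{leave}$ vertex. After its first vertex, a retreat sees only odd priorities and $0$.

To \emph{challenge} a child $c$ of value $0$, Adam moves to $\call_c$ and follows (A) for $c$. If he does not win inside the call, the play escapes from $c$ at some leaf $e$. If $e$ is outside the subtree of $u$, this is also an escape from $u$. Otherwise $e$ lies in the subtree of a child $c'\ne c$ whose pair number is at least that of $c$. Adam then climbs to $\ret_{c'}$, by alternating retreats with moves from a node's root vertex to its return vertex.

So, unless Adam has reached his goal, a challenge ends at a vertex $\ret_{c'}$ such that $c\prec c'$ or $c'$ is the early twin of the late child $c$. All priorities strictly between $\call_c$ and $\ret_{c'}$ are below the nonzero priorities of $u$'s gadget.

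Say that Adam \emph{beats} a vertex $w$ from some position if he can force a win, an escape from $u$, or a visit to $\rt_u$ such that the largest priority on the way is odd and exceeds that of $w$. We establish four facts.

\smallskip\noindent(1) \emph{A challenge of a $Y$-child $c$ of cell $i$ beats $\enter W_i$, unless $c$ is late and the challenge ends at its twin.} Indeed, in the remaining case $c\prec c'$, and Adam retreats. By \eqref{eq:order}, the largest priority seen is odd and at least that of $\call_c$.

\smallskip\noindent(2) \emph{A challenge of an $X$-child $c$ of cell $i$ that ends at $\ret_{c'}$ has one of three outcomes.}
\begin{enumerate}
\item[(i)] The child $c$ is late and $c'$ is its twin.
\item[(ii)] The child $c'\succ c$ is an $X$-child of cell $i$. Adam moves to $\lp_i$. By \eqref{eq:order}, the largest priority seen is that of $\call_c$, which is odd and below all bands.
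\item[(iii)] The child $c'$ is an $X$-child of a cell $i'>i$. Adam retreats through a $\vx{leave}$ vertex of band $i'$, which beats $\enter A_i$.
\end{enumerate}
The list is complete because the $X$-pairs come last, in increasing order of their cells.

\smallskip\noindent(3) \emph{If cell $i$ is dead, Adam beats $\enter A_i$ from both $\vx A_i$ and $\vx W_i$.} At either claim, the word named for $X_\kappa$ has flag $1$ and is therefore wrong. Adam challenges a child in it. This child is early, so outcome (i) is impossible. After outcome (ii) he moves to the claim that Eve names at $\lp_i$, and repeats. If he repeats forever, he wins. Otherwise outcome (iii) finishes the argument.

\smallskip\noindent(4) \emph{If cell $i$ is alive and $v_i=1$, Adam beats $\enter W_i$ from $\vx W_i$.} If a word named for $Y_0$ or $Y_1$ is wrong, he uses (1). Otherwise the named $\kappa$ is the true pointer, and the word named for $X_\kappa$ or for $X'_{1-\kappa}$ is wrong. He challenges a child in that word.

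In outcome (i), the child $c'$ belongs to $X_{1-\kappa}$. Adam moves to $\vx{Ptr}_{i,1-\kappa}$, where Eve must name a wrong word for $Y_0$ or $Y_1$, and he uses (1). In outcome (ii), if Eve names $\vx W$, he moves to $\vx W_i$ and repeats. If she names $\vx A$, he moves to $\leave A_i$, whose odd priority exceeds that of $\enter W_i$. In outcome (iii) he is done. Challenges of $X$-children with outcome (i) or (ii) contribute only priorities below all bands, so they do not affect these conclusions. If he repeats forever, he wins.

\smallskip
Now let Adam ask for a profile at every visit to $\rt_u$. Eve's profile $\hat v$ differs from $v$, because $\chi(v)=0$. Both have sum $s_2$, so $\hat v_i>v_i$ for some $i$.

If $v_i=1$, Adam moves to $\enter W_i$ and uses (3) or (4). If $v_i=0$, the cell is dead, and he lets Eve choose between $\enter A_i$ and $\vx Z_i$. After $\enter A_i$ he uses (3). At $\vx Z_i$ some named word is wrong, and he challenges a late $Y$-child. Either (1) applies, or the challenge ends at the early twin $c'$. In the latter case he moves to $\enter A_i$, whose priority exceeds all those just seen, and uses (3).

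In every case Adam wins, or the play escapes from $u$, or it comes back to $\rt_u$ after a round whose largest priority is odd. A play consisting of infinitely many such rounds is won by Adam.
\end{proof}

\subsection{Proofs of Section~\ref{sec:mp}}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Choose the groups $i_j$, the positions $\kappa(j,i)$, and the bits $o_j$ uniformly, subject to the distinctness conditions. Then choose the tables uniformly, subject to the values $HD_{j,i_j}$.

Fix a phase $j$, and condition on all choices for the other phases. Then $i_j$ and each $\kappa(j,i)$ are uniform on sets of more than $P$ elements, $o_j$ is uniform, and all of them are independent. To be correct, the algorithm must determine $o_j$. Stop it if it attempts more than $Q=\lfloor P^2/60\rfloor$ queries to phase $j$.

Compare this with a \emph{null} experiment, in which all tables of phase $j$ are uniform and group $i_j$ also has a $1$ at position $\kappa(j,i_j)$. By the property of $H$, the two runs can be coupled to agree until the algorithm finds this additional $1$ or queries more than $m$ bits of $D_{j,i_j}$. The null run is independent of $i_j$ and $o_j$.

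By the calculation in the proof of Lemma~\ref{lem:comp}(a), the null run finds the $1$ of a given group with probability at most $2/P$ times its expected number of queries to that group. So it finds the $1$ of at most $2Q/P$ groups in expectation. It queries more than $m$ bits of at most $Q/m\le Q/P$ tables. Hence the two runs differ with probability at most $3Q/P^2\le1/20$.

The algorithm is therefore correct within $Q$ queries to phase $j$ with probability at most $1/2+1/20$. As it is correct with probability at least $2/3$, it exceeds $Q$ such queries with probability at least $1/10$. Summing over the phases gives $R(\varphi)\ge P^3/600$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buchi}]
Call $\vx{Hub}(j,i)$ \emph{true} if $i\notin\{i_1,\dots,i_j\}$, and $\vx{Name}(j,i)$ true if $i=i_j$. The $\vx{Bit}$ vertices and the gates are true or false according to their meaning in Reduction~\ref{red:buchi}. The start vertex is true iff $\varphi=1$.

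\emph{Eve wins from every true vertex.} She keeps the play among true vertices, as follows.
\begin{itemize}
\item At a $\vee$-gate she picks a true input.
\item At $\vx{Hub}(j,i)$ she picks $\kappa=\kappa(j,i)$. The $\vx{Free}$ vertices available to Adam are true, since the positions of group $i$ are distinct. Also $F(j,i,\kappa)=1$, and all successors of $\ret_{F(j,i,\kappa)}$ are true.
\item At $\vx{Name}(j,i_j)$, after Adam has picked $i'$, she moves to $\vx{Name}(j',i')$ if $i'=i_{j'}$ for some $j'<j$, and to $\vx{Hub}(j,i')$ otherwise.
\item At $\vx{Bit}(j,r,a)$ she picks $i_j$. Then $\vx{Name}(j,i_j)$ is true and $B(j,i_j,r,a)=1$.
\end{itemize}
Inside the slots she follows Lemma~\ref{lem:slot}(a). While such a play avoids the $\vx{Pin}$ vertices, its phase never increases. Within one phase it moves through the gates, $\vx{Bit}$, $\vx{Name}$, and $\vx{Hub}$ in this order, without a cycle. So it visits $\vx{Pin}$ vertices infinitely often or ends in Eve's sink.

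\emph{Adam wins from $\vx{Hub}(j,i_j)$, and from all false $\vx{Name}$ vertices, $\vx{Bit}$ vertices, and gates of phase $j$.} We use induction on $j$.

At $\vx{Hub}(j,i_j)$, let Eve pick $\kappa$. If $\kappa=\kappa(j',i_j)$ for some $j'<j$, Adam moves to the false gate $\vx{Free}(j',i_j,\kappa)$. Otherwise he moves to $\rt_{F(j,i_j,\kappa)}$. This variable is $0$, so by Lemma~\ref{lem:slot}(b) he wins or reaches $\ret_{F(j',i_j,\kappa)}$ with $j'\ne j$. If $j'<j$, he moves to the false gate $\vx{Pin}(j',i_j,\kappa)$. If $j'>j$, he moves back to $\vx{Hub}(j,i_j)$. This cycle contains no target, so he also wins if it is repeated forever.

At $\vx{Name}(j,i)$ with $i\ne i_j$, he picks $i'=i_j$. Eve must move to $\vx{Hub}(j,i_j)$ or to a false $\vx{Name}$ vertex of an earlier phase.

At a false $\vx{Bit}(j,r,a)$, if Eve picks $i\ne i_j$, he moves to $\vx{Name}(j,i)$. If she picks $i_j$, he moves to the root vertex of $B(j,i_j,r,a)$, which is $0$. He then wins or reaches $\ret_{B(j,i,r,a)}$ with $i\ne i_j$, which again leads to a false $\vx{Name}$ vertex.

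From a false gate he forces the play to a false $\vx{Bit}$ vertex. This completes the induction, and it also applies to the start vertex when $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mp}]
If $\varphi=1$, Eve follows a positional winning strategy of the B\"uchi game and uses no new edge. She wins that game from both copies of the start vertex, so a restart keeps the play in her winning region. Every reachable simple cycle consistent with her strategy contains a target or a restart vertex. The terms $\pm K\omega$ cancel on it, so its weight is at least $n-(n-1)>0$. Hence the mean payoff is nonnegative.

If $\varphi=0$, Adam follows a positional winning strategy of the B\"uchi game until Eve moves from $\vx{Send}(\omega)$ to $\vx{Recv}(\omega')$ with $\omega'>\omega$. He then restarts. Within one round no target is visited twice, since Eve could otherwise repeat that cycle and defeat his strategy. The terms $\pm K\omega$ of a completed round add up to at most $-K$. So a completed round with $\lambda$ vertices has weight at most $n(n+1)-\lambda-K\le-\lambda$. A round that never ends has mean payoff $-1$. In either case the lower limit of the average weight is at most $-1$.
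\end{proof}

\end{document}
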